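# Comparing Topologies for Synchronizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-state peers that communicate through unbounded FIFO buffers are Turing powerful. One way to analyze them is to require *synchronizability*: the buffers should add no sequence of sends to those already possible by rendez-vous. This property is undecidable in general. It is known to be decidable on a few communication topologies, such as oriented rings and directed trees.

This paper classifies all topologies, for both peer-to-peer and mailbox communication. For each semantics we identify a graph pattern, called a *detour*. Without a detour, buffers of capacity one reveal every failure of synchronizability, and the problem is PSPACE-complete. With a detour, it is undecidable. The decidable cases include all trees with two-way channels under peer-to-peer communication, and all acyclic topologies under mailbox communication.

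## 1 Introduction

In this paper, we determine on which networks one can decide whether message buffering is observable. We work with *communicating finite-state machines* [BZ83], a standard model of protocols and service compositions. With unbounded buffers, even reachability is undecidable for these machines. With rendez-vous communication they have finitely many states.

Fu, Bultan, and Su [FBS05] proposed to bridge this gap by *synchronizability*: the two modes of communication should produce the same sequences of sends. Basu and Bultan [BB11, BB16] claimed that it suffices to compare rendez-vous with buffers of capacity one. Finkel and Lozes [FL23] refuted the claim, and proved the problem undecidable when each channel has its own buffer. Delpy, Muscholl, and Sutre [DMS25] proved it undecidable when each peer has a single mailbox.

The shape of the network matters, however. The problem is decidable on oriented rings [FL23]. It is also decidable on directed trees, as shown by Di Giusto, Laversa, and Peters [DLP24], who go on to discuss multitrees. This leaves two questions open: *On which topologies is synchronizability decidable? On which ones is the test with capacity one correct?*

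We answer both by introducing two classes of topologies:

- The class $\mathcal D_{pp}$, for peer-to-peer communication. Here a channel from $q$ to $p$ must be the only directed path from $q$ to $p$, unless $p$ has no outgoing channel.
- The class $\mathcal D_{mb}$, for mailbox communication. Its definition also accounts for the influence that travels between two peers writing to the same mailbox.

Our method has a parallel in the comparison of type systems for deadlock freedom by Dardha and Pérez [DP22]. They single out the processes typed by linear logic through "composition plus hiding", under which two parallel components share a single channel. They then bring other processes into that class by keeping one component and replacing its partner with a *catalyzer*, a canonical context built from the interface alone. We borrow this term, though none of their theorems. The single shared channel resembles the absence of detours. Here the interface is a sequence of sends, and the catalyzer is the rendez-vous behavior of the other peers on that sequence.

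### Contributions

Our main result (Theorem 3.1) has two halves.

- On $\mathcal D_{pp}$ and $\mathcal D_{mb}$ we *unify* bounded and unbounded communication: if capacity one adds no sequence of sends, then no capacity does (Theorem 4.1).
- We *separate* all remaining topologies from these. Each of them supports a translation of queue automata that makes synchronizability undecidable (Theorem 5.1).

To illustrate a detour, we adapt an example of [FL23].

**Example 1.1 (A Detour).** Take channels $q\to p$, $q\to r$, $r\to p$, and $p\to t$, carrying messages $b$, $c$, $d$, and $a$, respectively. Writing $!$ for sending and $?$ for receiving, let
$$q:\ !b\,!b\,!c \qquad r:\ ?c\,!d \qquad p:\ (?b\,?b\,?d)+(?d\,!a) \qquad t:\ ?a .$$
By rendez-vous, the sequences of sends are the prefixes of $bbcd$. Capacity one adds nothing, because $q$ can send its second $b$ only after $p$ has committed to its first branch. With capacity two, $d$ overtakes both copies of $b$, and we obtain $bbcda$.

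Table 1 lists some consequences of the classification. To our knowledge, no classification of all topologies was known for either semantics.

| Topologies | Peer-to-peer | Mailbox |
|---|---|---|
| Oriented rings, multitrees | PSPACE-complete | PSPACE-complete |
| Trees with two-way channels | PSPACE-complete | undecidable from three peers on |
| Acyclic | undecidable already for Example 1.1 | PSPACE-complete |

*Table 1: Synchronizability on some families of topologies (Corollary 3.1).*

### Paper Organization

§2 recalls the model. §3 defines the two classes and states the main result. §4 proves its positive half and §5 its negative half. §6 discusses a stronger notion of synchronizability, §7 covers related work, and §8 concludes. The complexity bounds are proved in the appendix.

## 2 Communicating Systems

### 2.1 Process Model

A *topology* $G$ is a finite directed graph without loops. Its vertices are *peers* and its edges are *channels*. A *sink* is a peer with no outgoing channel. A peer $s$ is an *ancestor* of $p$ if there is a directed path, possibly empty, from $s$ to $p$.

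**Definition 2.1 (System).** A *system* over $G$ consists of:

- a finite set $M$ of messages, each $m\in M$ being assigned to a channel $\mathrm{src}(m)\to\mathrm{dst}(m)$;
- for each peer $p$, a finite automaton, possibly nondeterministic, with all states accepting. Its alphabet, the *actions of $p$*, consists of $!m$ for $\mathrm{src}(m)=p$ and $?m$ for $\mathrm{dst}(m)=p$.

We write $L_p$ for the language of $p$. It may be any nonempty prefix-closed regular language. Channels may be left unused. A message *involves* $p$ if $p$ is its source or its destination.

### 2.2 Two Semantics

Under the *peer-to-peer* semantics ($pp$), each channel has its own buffer. Under the *mailbox* semantics ($mb$), all messages addressed to a peer share one buffer.

**Definition 2.2 (Execution).** An *execution* is a finite word $e$ of actions such that:

1. for each peer $p$, the subword $e|p$ of actions of $p$ belongs to $L_p$;
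2. in each prefix of $e$, the sequence of messages received from a buffer is a prefix of the sequence sent to it.

It is *$k$-bounded* if no buffer ever holds more than $k$ messages. Its *trace* is the sequence of messages sent in it.

When we speak of the messages of an execution or trace, we mean their occurrences. We write $T_\infty$ for the set of traces, and $T_k$ (with $k\ge1$) for the set of traces of $k$-bounded executions.

### 2.3 Synchronizability

**Notation 2.1.** For $w=m_1\cdots m_n$, let $\mathrm{rv}(w)={!m_1}\,{?m_1}\cdots{!m_n}\,{?m_n}$. We write $w{\restriction}p$ for $\mathrm{rv}(w)|p$.

The set of rendez-vous traces is
$$T_0=\{w\in M^* : w{\restriction}p\in L_p\text{ for every peer }p\}.$$
We have $T_0\subseteq T_1\subseteq T_\infty$, and these sets are prefix-closed.

**Definition 2.3 (Synchronizability).** A system is *synchronizable* if $T_\infty=T_0$. It is *1-synchronizable* if $T_1=T_0$.

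The first notion is also called *language synchronizability* [FL23] or *send-synchronizability* [DMS25]. For every $k$, the sets $T_k$ and $T_0$ are effectively regular, so their equality is decidable.

## 3 Two Classes of Topologies

### 3.1 The Class $\mathcal D_{pp}$

**Definition 3.1 (Peer-to-Peer Detour).** A channel $q\to p$ is a *shortcut* if there is also a simple directed path of length at least two from $q$ to $p$. A *$pp$-detour at $p$* is a shortcut $q\to p$ such that $p$ is not a sink. The class $\mathcal D_{pp}$ consists of the topologies without $pp$-detours.

A diamond $s\to q\to p$, $s\to r\to p$ has no shortcut: two paths matter only if one of them is a single channel.

### 3.2 The Class $\mathcal D_{mb}$

In a mailbox, messages cannot overtake each other. On the other hand, the owner of a mailbox learns which of two senders came first, and can report it.

**Definition 3.2 (Mailbox Detour).** Fix a peer $p$. Two distinct peers *compete* if both have a channel to the same ancestor $s\neq p$ of $p$. An *$mb$-detour at $p$* is a sequence of peers $v_0,\dots,v_k=p$, with $k\ge1$ and $v_i\ne p$ for $i<k$, such that:

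1. $v_0\to p$ is a channel;
2. for each $i<k$, either $v_i\to v_{i+1}$ is a channel, or $v_i$ and $v_{i+1}$ compete;
3. $v_{k-1}$ and $p$ compete.

The class $\mathcal D_{mb}$ consists of the topologies without $mb$-detours.

**Example 3.1 (A Server with Two Clients).** In $p\rightleftarrows q\rightleftarrows r$, the sequence $q,r,p$ is an $mb$-detour at $p$. Indeed, $q\to p$ and $q\to r$ are channels, and $r$ competes with $p$ for the mailbox of $q$.

Membership in either class is decidable in polynomial time, by graph reachability.

### 3.3 Main Results

**Theorem 3.1.** *Fix a semantics $\sigma\in\{pp,mb\}$ and a topology $G$.*

1. *If $G\in\mathcal D_\sigma$, a system over $G$ is synchronizable if and only if it is 1-synchronizable. The problem is in PSPACE, even with $G$ as part of the input. It is PSPACE-hard for every such $G$ with at least one channel.*
2. *If $G\notin\mathcal D_\sigma$, synchronizability of systems over $G$ is $\Pi^0_1$-complete. In particular, there is no $k$ such that $T_k=T_0$ implies synchronizability for all systems over $G$.*

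*Proof.* Part 1 follows from Theorem 4.1 and Proposition A.1. For Part 2, hardness follows from Theorem 5.1. Membership holds because one can enumerate the executions and test each trace against $T_0$. A bound $k$ as in the statement would give a decision procedure. ∎

A *multitree* is an acyclic topology with at most one directed path between any two peers.

**Corollary 3.1.** *Under $pp$, synchronizability is decidable on oriented rings, on multitrees, and on topologies whose underlying simple undirected graph is a forest. Under $mb$, it is decidable on oriented rings and on all acyclic topologies. It is undecidable under $pp$ on the topology of Example 1.1, and under $mb$ on any topology containing that of Example 3.1.*

*Proof.* A shortcut gives two simple directed paths with the same ends, and a cycle in the underlying undirected graph. An $mb$-detour at $p$ requires a channel from $p$ to an ancestor of $p$ with two incoming channels. Acyclic topologies and oriented rings have no such channel. The two examples contain detours. ∎

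Thus the classes $\mathcal D_{pp}$ and $\mathcal D_{mb}$ are incomparable.

## 4 Unifying Bounded and Unbounded Communication

Suppose that $p$ sends a message $a$ after a trace $w$, having read its buffers with arbitrary delays. We want to show that $p$ can also send $a$ after taking part in $w$ by rendez-vous.

We keep the behavior of $p$, and reschedule the other peers so that each message reaches $p$ just when $p$ reads it (§4.2). We then return to $w$ in small steps, each of which needs buffers of capacity one only (§4.1).

### 4.1 Catalyzers

For $v\in T_0$, the *catalyzer of $p$ for $v$* is the family of words $v{\restriction}s$, for $s\ne p$. It depends on the trace alone. Each of its words is a legal behavior of its peer, whatever $p$ does.

**Definition 4.1 (Enabling).** Let $\mathrm{src}(a)=p$. A word $v\in T_0$ *enables* $a$ if $(v{\restriction}p)\,!a\in L_p$.

**Lemma 4.1 (Changing the Catalyzer).** *Assume $T_1=T_0$. Let $\mathrm{src}(a)=p$, let $v$ enable $a$, and let $v'\in T_0$.*

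1. *We have $va\in T_0$.*
2. *If $v'=vn$ and $\mathrm{src}(n)\ne p$, then $v'$ enables $a$.*
3. *Suppose $v=v_1\,m\,n\,v_2$ and $v'=v_1\,n\,m\,v_2$, where $\mathrm{dst}(n)=p$, and $m$ involves $p$ and uses a different buffer from $n$. Then $v'$ enables $a$.*

*Proof.* For Part 1, the word $\mathrm{rv}(v)\,!a$ is a 1-bounded execution, so $va\in T_1=T_0$.

Part 2 is immediate if $\mathrm{dst}(n)\neq p$, since then $v'{\restriction}p=v{\restriction}p$. For the remaining case of Part 2, and for Part 3, consider respectively
$$\mathrm{rv}(v)\ {!n}\ {!a}\qquad\text{and}\qquad \mathrm{rv}(v_1)\ {!n}\ {!m}\ {?m}\ {?n}\ \mathrm{rv}(v_2)\ {!a}.$$
In both words, $p$ performs $(v{\restriction}p)\,!a$, while the other peers perform the catalyzer for $v'$. Both respect the FIFO order, and no buffer ever holds two messages. So both are 1-bounded executions with trace $v'a$. Hence $v'a\in T_0$, which gives $(v'{\restriction}p)\,!a\in L_p$. ∎

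### 4.2 Rescheduling

In this subsection we fix a peer $p$ and an execution $e$ in which only ancestors of $p$ act. Let $w$ be its trace.

**Definition 4.2 (Schedules).** For messages $m$ before $n$ in $w$, write $m\prec n$ if one of the following holds:

- **(S)** $m$ and $n$ have the same source;
- **(F)** the source of $n$ receives $m$ in $e$ before sending $n$;
- **(R)** the semantics is $mb$, and $m$ and $n$ are addressed to the same ancestor of $p$.

A *schedule* is a permutation of $w$ that respects $\prec$.

**Lemma 4.2.** *Every schedule belongs to $T_\infty$.*

*Proof.* Go through the schedule. At each message $n$, let its source $s$ perform the actions that precede $!n$ in $e|s$ and have not been performed yet, and then $!n$. By (S), these earlier actions are receives. Each peer $s$ thus performs a prefix of $e|s$.

By (F), each message is sent before it is received. A peer that receives is an ancestor of $p$. So messages enter its buffers in the same order as in $e$, by (S) under $pp$ and by (R) under $mb$. The result is an execution. ∎

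We order the messages involving $p$ as $p$ experiences them. The total order $<_p$ lists first those that $p$ sends or receives in $e$, in the order of $e|p$. It then lists the unread messages addressed to $p$, in the order of $w$.

**Lemma 4.3 (Rescheduling).** *Under $pp$, assume that no channel into $p$ is a shortcut. Under $mb$, assume that there is no detour at $p$. Then some schedule lists the messages involving $p$ in the order $<_p$.*

*Proof.* We show that the union of $\prec$ and $<_p$ is acyclic. Each of the two relations is acyclic. A cycle in their union would therefore split into $<_p$-steps and sequences
$$m=m_0\prec m_1\prec\dots\prec m_k=n\qquad(k\ge1)$$
whose ends involve $p$ and whose inner messages do not. It suffices to show $m<_pn$ for each such sequence. Note that $m$ precedes $n$ in $w$.

Three cases are direct:

- If $\mathrm{src}(m)=p$, then $!m$ precedes $!n$ in $e$, and hence precedes any action of $p$ on $n$.
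- If $\mathrm{dst}(m)=p$ and $n$ uses the same buffer as $m$, then $m<_pn$ by the FIFO order.
- If $\mathrm{dst}(m)=p$, $k=1$, and (F) holds, then $p$ receives $m$ before sending $n$.

Suppose that none of them applies. Then $\mathrm{dst}(m)=p$, and $n$ uses another buffer. Put $v_i=\mathrm{src}(m_i)$, so that $v_0\to p$ is a channel and $v_i\neq p$ for $i<k$. For each step $m_i\prec m_{i+1}$, choose a clause that justifies it.

- A step (S) has $v_i=v_{i+1}$.
- A step (F) gives a channel $v_i\to v_{i+1}$. Here $v_{i+1}\ne p$: otherwise both messages would involve $p$, so $k=1$ and the third case would apply.
- In a step (R), the common destination is not $p$: otherwise $k=1$ and the second case would apply. So $v_i$ and $v_{i+1}$ are equal or compete.

Under $pp$ there are no steps (R). We obtain a directed walk from $v_0$ to $v_k$ that avoids $p$. In particular $v_k\ne p$, so $n$ is addressed to $p$. Since $n$ uses another buffer than $m$, we have $v_k\neq v_0$. Shorten the walk to a simple path and append $v_k\to p$. This shows that $v_0\to p$ is a shortcut, a contradiction.

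Under $mb$, the message $n$ is not in the mailbox of $p$, so $v_k=p$. The last step is then neither (S) nor (F), so $v_{k-1}$ competes with $p$. Deleting immediate repetitions from $v_0,\dots,v_k$ gives a detour at $p$, a contradiction. ∎

**Example 4.1 (Crossing Messages).** Let $q$ perform $!b\,?x$ and let $p$ perform $!x\,?b$, with trace $bx$. Neither message depends on the other, and $x<_pb$. Lemma 4.3 gives the schedule $xb$. On this schedule the catalyzer has $q$ perform $?x\,!b$, so that $p$ meets it by rendez-vous.

### 4.3 Properties

**Theorem 4.1.** *Let $G\in\mathcal D_\sigma$. Under the semantics $\sigma$, every 1-synchronizable system over $G$ is synchronizable.*

*Proof.* Assume $T_1=T_0$, and let $wa$ be a shortest word in $T_\infty\setminus T_0$, where $a$ is a message. Then $w\in T_0$. The peer $p=\mathrm{src}(a)$ is not a sink, so it satisfies the hypothesis of Lemma 4.3.

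Take an execution with trace $wa$ that ends in $!a$. Delete this last action, and all actions of peers that are not ancestors of $p$. Ancestors receive only from ancestors, so what remains is an execution $e$. Let $w_0$ be its trace. We have
$$(e|p)\,!a\in L_p\qquad\text{and}\qquad w_0{\restriction}p=w{\restriction}p.$$
By Lemma 4.2 and the minimality of $wa$, all schedules of $e$ belong to $T_0$, and so do their prefixes.

*Some schedule enables $a$.* Let $w'$ be given by Lemma 4.3. It has a prefix $v$ with $v{\restriction}p=e|p$, and no message after this prefix is sent by $p$. The word $v$ enables $a$. By repeated use of Lemma 4.1(2), so does $w'$.

*The word $w_0$ enables $a$.* Sort $w'$ into $w_0$, each time exchanging two adjacent messages $m\,n$ such that $n$ precedes $m$ in $w_0$. Only pairs on which $w'$ and $w_0$ disagree are exchanged, and each of them once. So every intermediate word is a schedule, and whenever $m\,n$ is exchanged, $m$ precedes $n$ in $w'$.

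We check that each exchange preserves enabling. If $m$ or $n$ does not involve $p$, the projection on $p$ is unchanged. Otherwise $m<_pn$, and we observe two facts:

- $\mathrm{dst}(n)=p$. If $p$ were the source of $n$, it would act on $m$ before sending $n$, and $m$ would precede $n$ in $w_0$.
- $m$ and $n$ use different buffers. Otherwise $n\prec m$, by (S) or (R), whereas $m$ precedes $n$ in a schedule.

So Lemma 4.1(3) applies.

Since $w\in T_0$ and $w{\restriction}p=w_0{\restriction}p$, the word $w$ enables $a$. By Lemma 4.1(1) we get $wa\in T_0$, a contradiction. ∎

## 5 Translating Queue Automata into Systems

A *queue automaton* $Q$ has finitely many control states and a finite set $\Delta$ of transitions, each of which enqueues or dequeues one specified letter. It starts with an empty queue. It *halts* if some run reaches a distinguished state, which is not initial and has no outgoing transitions. Transitions into that state are *final*. Queue automata simulate Turing machines (cf. [BZ83]), so halting is $\Sigma^0_1$-complete.

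Given a detour at $p$, we let the direct channel into $p$ serve as the queue, while the detour keeps $p$ in step with the current transition. The peer $p$ sends an alarm $a$ when it has checked a halting run.

The difficulty is that the peers along the detour may fall behind, and a finite-state peer that falls behind cannot copy its input faithfully by rendez-vous. We therefore let such a peer send anything. We arrange that, whenever this could mislead $p$, the alarm is also available by rendez-vous.

### 5.1 Chains

We first give both kinds of detour a common form.

**Definition 5.1 (Chain).** A *chain at $p$* is a sequence of channels $c_0,\dots,c_N$, possibly with repetitions, where $c_0$ enters $p$ and $c_N$ is the only one that leaves $p$. Each position $j\in\{1,\dots,N\}$ has one of three kinds:

- **S**: $c_{j-1}$ and $c_j$ have the same source;
- **F**: $c_{j-1}$ enters the source of $c_j$;
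- **R**: $c_{j-1}$ and $c_j$ enter the same ancestor $s\neq p$ of $p$.

Under $pp$, we require that no position has kind R, that $N$ has kind F, and that $c_{N-1}\neq c_0$. Under $mb$, we require that $N$ has kind R and that no $c_j$ with $j>0$ enters $p$.

**Lemma 5.1.** *A detour at $p$ yields a chain at $p$.*

*Proof.* Under $pp$, list the shortcut, then the channels of the longer path, and then any channel leaving $p$. The kinds are S, F, …, F.

Under $mb$, start with $v_0\to p$ and go through the steps of the detour, treating the last one as a competition. For a channel step, append $v_i\to v_{i+1}$. For a competition at $s$, append $v_i\to s$ and $v_{i+1}\to s$, and give the second position kind R. The first channel appended for a step has source $v_i$. Its position has kind F if the previous step was a channel step, and kind S otherwise. ∎

### 5.2 The Translation

Fix a chain at $p$ and a queue automaton $Q$. We define a system $\llbracket Q\rrbracket$ with the following messages:

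- for $0\le j\le N$ and $\delta\in\Delta$, a message $\langle j,\delta\rangle$ on $c_j$, said to have *index* $j$;
- the alarm $a$, on $c_N$;
- for each position $j$ of kind R, one *$j$-confirmation* on each channel of a fixed simple path from the destination of $c_j$ to $p$.

The intended traces are made of *rounds*
$$\rho(\delta)=\langle0,\delta\rangle\langle1,\delta\rangle\cdots\langle N,\delta\rangle .$$

**Definition 5.2 (Flood).** A word of actions of a peer has an *$(i,j)$-flood* if its receives of index $i$ and its sends of index $j$, taken alone, begin with $(?\,!)^h\,?\,?$ for some $h\geq0$.

Equivalently, the excess of these receives over these sends reaches two without having been negative.

**Definition 5.3 (Peers Other than $p$).** For $s\ne p$, the language $L_s$ consists of all words of actions of $s$ that satisfy the following conditions, for all $j$ to which they apply.

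- **(C1)** If $s$ is the source of $c_j$, it sends no message of index $j$ after sending $\langle j,\delta\rangle$ with $\delta$ final.
- **(C2)** If $j$ has kind S and $s$ is the source of $c_j$, its sends of indices $j-1$ and $j$ form a prefix of a sequence of pairs $\langle j-1,\delta\rangle\langle j,\delta\rangle$.
- **(C3)** If $j$ has kind F and $s$ is the source of $c_j$, then its $i$-th send of index $j$, say $\langle j,\delta\rangle$, is preceded either by a $(j-1,j)$-flood, or by an $i$-th receive of index $j-1$ that carries the same $\delta$.
- **(C4)** If $j$ has kind R and $s$ is the destination of $c_j$, it sends a $j$-confirmation only when its receives of indices $j-1$ and $j$ so far begin with $\langle j-1,\gamma_1\rangle\langle j,\gamma_1\rangle\cdots\langle j-1,\gamma_h\rangle\langle j,\gamma_h\rangle$, for some $h\geq1$ with $\gamma_h$ final.
- **(C5)** If $s$ is an inner peer of the path for $j$-confirmations, it sends a $j$-confirmation only after receiving one.

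Each condition defines a prefix-closed regular language. For (C3), this is because sends and receives alternate until a flood occurs. A peer may be subject to several conditions, so it does not matter whether its roles in the chain overlap.

**Definition 5.4 (The Peer $p$).** The language $L_p$ consists of the free words and the check words.

A word of actions of $p$ is *free* if every $!a$ in it is preceded by a $(0,N)$-flood.

A *check word* has the form $B_1\cdots B_n\,\tau\,!a$, and is built from a path $\delta_1\cdots\delta_n$ in the control graph of $Q$. This path leads from the initial state to the halting state, and $\delta_1$ enqueues. We require:

- $B_i={?\langle N-1,\delta_i\rangle}\ D_i\ {!\langle N,\delta_i\rangle}$ under $pp$, and $B_i=D_i\ {!\langle N,\delta_i\rangle}$ under $mb$.
- If $\delta_i$ enqueues, $D_i$ is empty. If $\delta_i$ dequeues $\ell$, then $D_i={?\langle0,\gamma_1\rangle}\cdots{?\langle0,\gamma_h\rangle}$, where $\gamma_h$ enqueues $\ell$ and $\gamma_1,\dots,\gamma_{h-1}$ are dequeuing transitions.
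- $\tau$ consists of receives, and includes a $j$-confirmation for each position $j$ of kind R.

The language $L_p$ is regular. It is prefix-closed, because proper prefixes of check words contain no $!a$ and so are free. Automata for all peers are computable from $Q$.

### 5.3 Properties

We first show that only a check word can break synchronizability.

**Lemma 5.2.** *Let $e$ be an execution of $\llbracket Q\rrbracket$ with trace $z$. Then $z{\restriction}s\in L_s$ for all $s\neq p$. If $e|p$ is free, so is $z{\restriction}p$.*

*Proof.* For any peer $s$, the words $e|s$ and $z{\restriction}s$ have the same sends in the same order. Moreover:

$(\ast)$ Before any given send, the messages received from a buffer in $e|s$ form a prefix of those received from it in $z{\restriction}s$.

It follows that a flood preceding a given send in $e|s$ yields one preceding that send in $z{\restriction}s$. To see this, count only the actions relevant to the flood, and suppose that they begin with $(?\,!)^h\,?\,?$ in $e|s$. For $i\le h$, the $i$-th of these sends is preceded by at least $i$ receives. Also, $h+2$ receives precede both the given send and the $(h+1)$-th of these sends, if there is one. By $(\ast)$ the same holds in $z{\restriction}s$. So there too the excess reaches two, before the given send, without having been negative.

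Conditions (C1) and (C2) concern sends only. Conditions (C3)–(C5) and freeness require that certain sends be preceded by a flood or by certain receives, so they are preserved. For (C4), recall that kind R occurs only under $mb$, where the two indices share a buffer. ∎

**Lemma 5.3 (Soundness).** *Let $e$ be an execution with trace $z$ such that $e|p$ is a check word. Then $z{\restriction}p$ is free, or $Q$ halts.*

*Proof.* Let $\delta_1\cdots\delta_n$ be the path of the check word. Only $\delta_n$ is final. Let $z^\circ$ be the subword of $z$ formed by the messages with an index. Let $y$ be the longest prefix of $z^\circ$ that is a prefix of a sequence of rounds.

*Case $y=z^\circ$.* The messages of index $N$ are $\langle N,\delta_1\rangle,\dots,\langle N,\delta_n\rangle$, so $z^\circ$ begins with $\rho(\delta_1)\cdots\rho(\delta_n)$.

Let $\delta_i$ be the $h$-th dequeuing transition of the path. The block $D_i$ ends by receiving the $h$-th message of index 0 that carries an enqueuing transition, and this transition enqueues the letter that $\delta_i$ dequeues. It is received before $\langle N,\delta_i\rangle$ is sent, so it is among $\delta_1,\dots,\delta_i$.

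Thus, for every $h$, the $h$-th dequeue of the path is preceded by its $h$-th enqueue, with the same letter. The path is a run, and $Q$ halts.

*Case $y\ne z^\circ$.* Let $\langle j,\delta\rangle$ be the message following $y$ in $z^\circ$, and let it be the $i$-th message of index $j$. Suppose first that $j\ge1$. We claim that $y$ contains an $i$-th message of index $j-1$, and that it carries $\delta$. Using Lemma 5.2, we distinguish four cases:

- *Kind S.* This is (C2).
- *Kind F, with $j<N$.* In every prefix of $y$, the messages of index $j-1$ outnumber those of index $j$ by at most one. So there is no flood before this send, and (C3) gives the claim.
- *Kind F, with $j=N$.* This follows from the form of $B_i$.
- *Kind R.* The peer $p$ receives a $j$-confirmation. By (C5) and (C4), the messages of $z$ with indices $j-1$ and $j$ begin with $h$ matching pairs, the last of which is final. No message of index $j$ follows a final one, by (C1) if $j<N$ and by the form of check words if $j=N$. So $i\le h$, which gives the claim.

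Hence $y$ has more messages of index $j-1$ than of index $j$. Being a prefix of a sequence of rounds, it ends with $\langle j-1,\delta\rangle$. Then $y\langle j,\delta\rangle$ is such a prefix too, contradicting the choice of $y$.

Therefore $j=0$. By maximality, $y$ consists of $h$ complete rounds, for some $h$, followed by a nonempty incomplete one. So the messages of indices 0 and $N$ in $z$ begin with the index pattern $(0\,N)^h\,0\,0$, which is a $(0,N)$-flood in $z{\restriction}p$.

We have $h<n$, since by (C1) no message of index 0 follows $\langle0,\delta_n\rangle$. The flood thus precedes $!\langle N,\delta_{h+1}\rangle$, which precedes $!a$. So $z{\restriction}p$ is free. ∎

**Lemma 5.4 (Completeness).** *If $Q$ halts, then $\llbracket Q\rrbracket$ is not synchronizable.*

*Proof.* Let $\delta_1\cdots\delta_n$ be a halting run. Its first transition enqueues. Put
$$z=\rho(\delta_1)\cdots\rho(\delta_n)\ \kappa\ a,$$
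where $\kappa$ lists, for each position $j$ of kind R, the $j$-confirmations in the order of their path.

We build an execution with trace $z$. Every peer other than $p$ receives each message at once, and thereby satisfies (C1)–(C5). The peer $p$ performs each block $B_i$ when $\langle N,\delta_i\rangle$ is due. Just before $!a$, it receives all remaining messages addressed to it.

These blocks can be performed. Because we started from a run, the enqueuing transition needed by $D_i$ has already been sent on $c_0$, and has the right letter. Under $pp$, the messages of index $N-1$ wait in a different buffer, since $c_{N-1}\ne c_0$. Under $mb$, the mailbox of $p$ gets only messages of index 0 until $\kappa$. So $p$ performs a check word, and $z\in T_\infty$.

The word $z{\restriction}p$ contains $!a$ but no $(0,N)$-flood, so it is not free. It begins with a receive of index 0, so it is not a check word. Hence $z\notin T_0$. ∎

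**Theorem 5.1.** *Let $G\notin\mathcal D_\sigma$. From a queue automaton $Q$ one can compute a system over $G$ that is synchronizable under $\sigma$ if and only if $Q$ does not halt.*

*Proof.* Take a chain by Lemma 5.1, and the system $\llbracket Q\rrbracket$. If $Q$ halts, apply Lemma 5.4. Otherwise, Lemmas 5.2 and 5.3 show that every trace $z$ satisfies $z{\restriction}s\in L_s$ for all peers $s$, that is, $z\in T_0$. ∎

## 6 Discussion

**Observing Stable Configurations.** Finkel and Lozes prove their theorem on rings for a stronger notion, which also observes local states when all buffers are empty. Let $I_k$ consist of $T_k$ together with all pairs formed by a trace and a tuple of local states, reached by a $k$-bounded execution that ends with empty buffers. Define $I_0$ and $I_\infty$ likewise. Our positive argument extends to this notion.

**Proposition 6.1.** *Under $pp$, assume that $G$ has no shortcut. Under $mb$, assume that $G\in\mathcal D_{mb}$. Then $I_1=I_0$ implies $I_\infty=I_0$.*

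*Proof.* Theorem 4.1 gives $T_\infty=T_0$. Consider an execution with trace $w$ that ends with empty buffers, with each peer $p$ in a state $x_p$. In a rendez-vous execution the peers choose their runs independently. So it suffices to show, for each $p$, that $w{\restriction}p$ can lead $p$ to $x_p$.

Restrict the execution to the ancestors of $p$, obtaining $e$ with trace $w_0$. The peer $p$ has no unread messages, so the schedule $w'$ of Lemma 4.3 satisfies $w'{\restriction}p=e|p$. This word can lead $p$ to $x_p$.

Sort $w'$ into $w_0$ as in the proof of Theorem 4.1. For each exchange that alters the projection on $p$, take the execution in the proof of Lemma 4.1(3), without its last action. It is 1-bounded, ends with empty buffers, and can leave $p$ in $x_p$. Since $I_1=I_0$, the new projection can also lead $p$ to $x_p$. We conclude because $w_0{\restriction}p=w{\restriction}p$. ∎

We do not claim a converse for this stronger notion. Our translation does not control the states that $p$ visits in the middle of a check word.

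**Accepting States.** As in [FL23, DMS25], all states of our automata are accepting. This is used in §4, where peers are allowed to stop early. The variant with designated final states, studied in [DLP24], is not covered by our classification.

## 7 Related Work

The closest work is that of Finkel and Lozes [FL23]. Theorem 4.1 and Proposition 6.1 extend their positive result from rings to much larger classes. Their undecidability proof is the source of two ideas in §5: using a buffer as the queue of an automaton, and adding a permissive behavior that reproduces by rendez-vous all traces except the one of interest. Their simulation relies on acknowledgments, and hence on a cyclic topology. Floods replace these acknowledgments, which lets us treat every topology with a detour, including acyclic ones.

Di Giusto, Laversa, and Peters [DLP24] treat trees in which each peer has at most one incoming channel, so that the two semantics coincide. Their criterion includes closure of local languages under moving inputs earlier, which is related to the exchanges of Lemma 4.1. Corollary 3.1 settles multitrees, and indeed all acyclic topologies, for mailboxes.

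Besides undecidability for mailboxes, Delpy, Muscholl, and Sutre [DMS25] prove decidability for *1-schedulable* systems. These are the systems whose executions can be reordered so that each message is received immediately or never. That condition restricts behaviors rather than topologies, and the two positive results are incomparable. For instance, it excludes the crossing messages of Example 4.1. Lemma 4.3 asks for less, since it makes only one peer synchronous at a time.

Topologies have been classified for other problems, notably reachability [LMP08, CS08]. The frontier is different here: reachability is undecidable for two peers with a channel in each direction [BZ83], a topology that lies in both of our classes.

Catalyzers were introduced by Carbone and Debois [CD10] to define progress for sessions. Their use in replacing one side of a composition, and the role of the single shared channel, appear in Dardha and Pérez [DP22]. That work does not consider buffers or synchronizability.

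## 8 Concluding Remarks

We have determined, for peer-to-peer and for mailbox communication, the topologies on which synchronizability is decidable. They are exactly those on which the test of Basu and Bultan is correct. On no topology does a larger fixed capacity, or any other algorithm, succeed where capacity one fails.

Both halves of the proof turn on whether the sender of a message to $p$ has a second route by which to influence $p$. If it has none, the rest of the system can be rescheduled and replaced by a catalyzer. If it has one, the direct channel becomes an unbounded memory.

## References

- **[BB11]** S. Basu and T. Bultan. Choreography conformance via synchronizability. *WWW*, 2011.
- **[BB16]** S. Basu and T. Bultan. On deciding synchronizability for asynchronously communicating systems. *Theor. Comput. Sci.* 656, 2016.
- **[BZ83]** D. Brand and P. Zafiropulo. On communicating finite-state machines. *J. ACM* 30(2), 1983.
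- **[CD10]** M. Carbone and S. Debois. A graphical approach to progress for structured communication in web services. *ICE*, 2010.
- **[CS08]** P. Chambart and Ph. Schnoebelen. Mixing lossy and perfect FIFO channels. *CONCUR*, 2008.
- **[DLP24]** C. Di Giusto, L. Laversa, and K. Peters. Synchronisability in mailbox communication. *EXPRESS/SOS*, 2024.
- **[DMS25]** R. Delpy, A. Muscholl, and G. Sutre. On the send-synchronizability problem for mailbox communication. *CONCUR*, 2025.
- **[DP22]** O. Dardha and J. A. Pérez. Comparing type systems for deadlock freedom. *J. Log. Algebr. Methods Program.* 124, 2022. arXiv:1810.00635.
- **[FBS05]** X. Fu, T. Bultan, and J. Su. Synchronizability of conversations among web services. *IEEE Trans. Softw. Eng.* 31(12), 2005.
- **[FL23]** A. Finkel and É. Lozes. Synchronizability of communicating finite state machines is not decidable. *Log. Methods Comput. Sci.* 19(4), 2023. Conference version in *ICALP*, 2017.
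- **[KRS09]** J.-Y. Kao, N. Rampersad, and J. Shallit. On NFAs where all states are final, initial, or both. *Theor. Comput. Sci.* 410, 2009.
- **[LMP08]** S. La Torre, P. Madhusudan, and G. Parlato. Context-bounded analysis of concurrent queue systems. *TACAS*, 2008.

## A Omitted Proofs for §3

**Proposition A.1.** *Under either semantics, 1-synchronizability is in PSPACE, with the topology as part of the input. Synchronizability is PSPACE-hard on every topology with at least one channel.*

*Proof.* For the upper bound, guess a 1-bounded execution action by action. Store one state per peer and the contents of the buffers. For each peer $p$, also store the set of states that its automaton can reach on $w{\restriction}p$, where $w$ is the trace so far. Then $w\notin T_0$ exactly when one of these sets is empty. This is a nondeterministic polynomial-space test for $T_1\ne T_0$, and we conclude by Savitch's theorem.

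For the lower bound, we use that universality is PSPACE-complete for nondeterministic finite automata with all states accepting [KRS09]. Let $A$ be such an automaton, over an alphabet $M$. Assign all of $M$ to one channel $q\to p$. Let $q$ send arbitrary words, let $p$ receive according to $A$, and let every other peer have the language $\{\varepsilon\}$. Then $T_\infty=M^*$ and $T_0=L(A)$. So the system is synchronizable if and only if $A$ is universal. ∎
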